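\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\title{B\"acklund Classification of the Superposed\\ NLS and MKdV Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
\noindent{\small A superposition of AKNS flows is determined by a polynomial, its dispersion relation. We prove that two superposed systems are connected by a B\"acklund transformation if and only if the second derivatives of their polynomials agree up to a constant factor and an affine change of the argument. The transformation is assumed to be analytic. It may have any order, involve any finite number of pseudopotentials, and change the independent variables. Thus a generic superposition of order $n\ge 4$ cannot be transformed into any member of the hierarchy, and the classes of order $n$ depend on $n-4$ continuous parameters. We also classify the locally and nonlocally reduced equations.}

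\section{Introduction}

In this paper we decide when a superposition of members of the AKNS hierarchy can be transformed into another one. In \cite{GP} G\"urses and Pekcan made two observations about such superpositions. The first is that they inherit the recursion operator of the hierarchy, and on this ground the authors argued against calling them new. The second is that their soliton solutions are those of the coupled nonlinear Schr\"odinger (NLS) system with another dispersion relation. Neither observation tells whether a superposed system is a known system written in other variables. We show that this depends exactly on the dispersion relation.

The superposed systems are \cite{AKNS}
\begin{equation}\label{E}
\E_\Omega:\qquad u_t=F=\Omega(R)\,\sigma u,\qquad u=\begin{pmatrix}q\\ r\end{pmatrix},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
where $\Omega(k)=c_nk^n+\dots+c_0$ is a complex polynomial of degree $n\geq 2$, $D$ is the total $x$-derivative, and
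\begin{equation}\label{R}
R=\begin{pmatrix}D-2qD^{-1}r&-2qD^{-1}q\\ 2rD^{-1}r&-D+2rD^{-1}q\end{pmatrix}.
\end{equation}
This is twice the recursion operator used in \cite{GP}, and $R\sigma u=u_x$. The polynomials $k^2$ and $k^3$ give the coupled NLS and modified Korteweg--de Vries (mKdV) systems, and $ak^2-bk^3$ gives the Hirota system. Our main result, Theorem \ref{main}, says that $\E_\Omega$ and $\E_{\wt\Omega}$ are connected by a B\"acklund transformation if and only if
\begin{equation}\label{second}
\Omega''(k)=c\,\wt\Omega''(\alpha k+\beta)\qquad\text{for some constants } c\neq0,\ \alpha\neq0,\ \beta .
\end{equation}
We treat both kinds of reductions considered in \cite{GP}. Here $\kappa\ne0$ is real.

\noindent\textbf{(a)} Local reductions: $r=\kappa q$ and $r=\kappa\bar q$. For the first one the answer changes, since $\alpha k+\beta$ is replaced by $\alpha\sqrt{k^2+\beta}$ (Theorem \ref{mkdv}). The second one is covered by Theorem \ref{red}.

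\noindent\textbf{(b)} Nonlocal reductions \cite{AM}: $r(x,t)=\kappa q(\varepsilon_1x,\varepsilon_2t)$ and $r(x,t)=\kappa\bar q(\varepsilon_1x,\varepsilon_2t)$, with $\varepsilon_1^2=\varepsilon_2^2=1$. Here inequivalent equations already appear at order three (Theorem \ref{red}), among the nonlocal Hirota equations of \cite{CCF,ZZ}.

The sufficiency of (\ref{second}) comes from Galilean and scaling transformations and is known. It is classical that the Hirota equation \cite{Hir} reduces in this way to the complex mKdV equation (see \cite{SS}). In \cite{SM} Smirnov and Matveev gave these transformations for all the mixed flows. The new part is the necessity. The closest results that we know are those of Igonin \cite{Ig} and Igonin and Manno \cite{IM}, who obtained obstructions to B\"acklund transformations from Lie algebras of zero-curvature representations. They showed, for instance, that Krichever--Novikov equations with non-isomorphic elliptic curves are not connected. The systems (\ref{E}) all have the same spectral problem and the same rational spectral curve, so the curve does not separate them.

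Our proof uses several known ideas. These are the transport of a recursion operator by a B\"acklund transformation \cite{FF}, formal recursion operators and their diagonalization \cite{MSY}, rational pseudo-differential operators \cite{CDK}, and the Kolchin--Ostrowski argument on the independence of integrals \cite{Kol}. We combine them to show that a B\"acklund transformation induces a birational change of the spectral parameter.

\section{Superposed systems and their transformations}

We write $u^{(i)}=D^iu$. For a series in $k^{-1}$, the subscripts $+$ and $-$ denote the polynomial part and the remainder, and $\res$ is the coefficient of $k^{-1}$. The linear part of $F$ is $\Lambda(D)u$, where
\[
\Lambda(k)=\diag\bigl(\Omega(k),-\Omega(-k)\bigr),
\]
and the nonlinear terms have order less than $n$.

We recall the Lax pair. The Riccati equations
\begin{equation}\label{ric}
m_x=r-km-qm^2,\qquad \hat m_x=q+k\hat m-r\hat m^2
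\end{equation}
have unique solutions $m,\hat m=O(k^{-1})$, whose coefficients are differential polynomials. Put
\[
U=\begin{pmatrix}k/2&q\\ r&-k/2\end{pmatrix},\qquad
T=\frac{1}{\sqrt{1-m\hat m}}\begin{pmatrix}1&\hat m\\ m&1\end{pmatrix},\qquad
G=\tfrac12T\sigma T^{-1}=\begin{pmatrix}g_0&g_1\\ g_2&-g_0\end{pmatrix}.
\]
Then $\det G=-1/4$ and $G_x=[U,G]$, that is,
\begin{equation}\label{g}
g_{0,x}=qg_2-rg_1,\qquad g_{1,x}=kg_1-2qg_0,\qquad g_{2,x}=-kg_2+2rg_0 .
\end{equation}
Hence $(g_1,-g_2)^T=\sum_{j\ge0}k^{-j-1}R^j\sigma u$, and $\E_\Omega$ reads
\begin{equation}\label{resform}
q_t=\res\,\Omega g_1,\qquad r_t=-\res\,\Omega g_2 .
\end{equation}
This is the zero-curvature equation of $\psi_x=U\psi$, $\psi_t=V\psi$ with $V=(\Omega G)_+$.

\begin{Le}[cf. \cite{SM}]\label{point}
Let $\alpha\tau\neq0$ and
\begin{equation}\label{rel}
\Omega(k)=\tau\,\wt\Omega(\alpha k+\beta)+v(\alpha k+\beta)-\gamma .
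\end{equation}
Then $\E_\Omega$ is mapped to $\E_{\wt\Omega}$ by
\begin{equation}\label{pt}
\tilde x=\frac x\alpha+vt,\quad \tilde t=\tau t,\quad \tilde q=\alpha e^{\varphi}q,\quad \tilde r=\alpha e^{-\varphi}r,\qquad \varphi=\frac{\beta x}{\alpha}+\gamma t .
\end{equation}
\end{Le}

\begin{proof}
Let $\tilde k=\alpha k+\beta$. By uniqueness in (\ref{ric}), the new $m$ and $\hat m$ at $\tilde k$ are $e^{-\varphi}m(k)$ and $e^{\varphi}\hat m(k)$. So $\tilde g_1(\tilde k)=e^{\varphi}g_1(k)$, and
\[
\tilde q_t=\alpha e^{\varphi}\res_k(\Omega+\gamma)g_1=\res_{\tilde k}(\tau\wt\Omega+v\tilde k)\tilde g_1=\tau\res_{\tilde k}\wt\Omega\tilde g_1+v\tilde q_{\tilde x}.
\]
As $\partial_t=v\partial_{\tilde x}+\tau\partial_{\tilde t}$, this is the equation for $\tilde q$. The computation for $\tilde r$ is the same.
\end{proof}

Constants satisfying (\ref{rel}) exist exactly when (\ref{second}) holds.

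A \emph{covering} of an evolution system is a system
\[
w_x=X_1,\qquad w_t=X_2,\qquad w=(w^1,\dots,w^p),\quad 0\le p<\infty,
\]
which is compatible by virtue of the evolution system \cite{KV}. The $w^a$ are called pseudopotentials. The functions $X_1,X_2$ depend on finitely many of the variables $x,t,w,u,u^{(1)},\dots$ and are holomorphic near a fixed point. Let $K$ be the field of germs at this point of meromorphic functions of finitely many of these variables. The total derivatives $D$ and $D_t$ are commuting derivations of $K$. We put
\[
C=\{h\in K: Dh=0\},\qquad C_0=\{h\in C: D_th=0\}.
\]
Elements of $C_0$, such as B\"acklund parameters, are constant on every solution.

\begin{defi}\label{BT}
A \emph{B\"acklund transformation} from $\E_\Omega$ to $\E_{\wt\Omega}$ is a covering of $\E_\Omega$ together with holomorphic germs $\tilde x,\tilde t,\tilde q,\tilde r\in K$ having the following properties.
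\begin{itemize}
\item[(i)] $D\tilde x\,D_t\tilde t-D_t\tilde x\,D\tilde t\neq0$ at the fixed point. So the chain rule defines total derivatives $\wt D,\wt D_t$ with respect to $\tilde x,\tilde t$.
\item[(ii)] $\tilde u=(\tilde q,\tilde r)^T$ satisfies $\E_{\wt\Omega}$ with respect to $\wt D,\wt D_t$.
\item[(iii)] The differentials of $\tilde x$, $\tilde t$ and the components of $\wt D^i\tilde u$, $i\geq0$, are linearly independent over $K$.
\end{itemize}
The definition for scalar equations is the same.
\end{defi}

Condition (iii) only excludes maps whose image consists of special solutions. Every analytic B\"acklund transformation in the sense of \cite{KV,IM} is locally of this form. Point, Miura, Darboux, hodograph and reciprocal transformations and their compositions are included.

\begin{thm}\label{main}
Let $\Omega,\wt\Omega$ have degrees at least two. There is a B\"acklund transformation from $\E_\Omega$ to $\E_{\wt\Omega}$ if and only if (\ref{rel}) holds for some complex $\alpha,\beta,\gamma,\tau,v$ with $\alpha\tau\ne0$.

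Moreover, every such transformation has $D\tilde t=0$, and (\ref{rel}) holds with elements of $C_0$ such that
\begin{equation}\label{jac}
(\alpha^{-1},v,\tau)=\pm(D\tilde x,\,D_t\tilde x,\,D_t\tilde t).
\end{equation}
\end{thm}

The proof occupies the next two sections. First we note what the theorem gives.

\begin{cor}\label{normal}
Every superposed system of order $n$ is B\"acklund equivalent to one with
\[
\Omega=k^n+b_2k^{n-2}+b_3k^{n-3}+\dots+b_{n-2}k^2 ,
\]
which means $\Omega=k^n$ for $n=2,3$. Two such systems are equivalent if and only if they have the same order and $\tilde b_j=\lambda^jb_j$ for some $\lambda\neq0$ and all $j$. The system $\E_\Omega$ is equivalent to a member of the hierarchy if and only if $\Omega''$ has at most one distinct root.
\end{cor}

\begin{proof}
In (\ref{rel}), $\beta$ removes the term $k^{n-1}$, $v$ and $\gamma$ remove the terms of degree at most one, and $\tau$ fixes the leading coefficient. For two normal forms with $n\geq3$, the coefficient of $k^{n-1}$ in (\ref{rel}) gives $\beta=0$, and only the scaling remains. The last statement is (\ref{second}) with $\wt\Omega=k^n$.
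\end{proof}

So there is one class for $n=2$ and one for $n=3$, two classes for $n=4$, and an $(n-4)$-parameter family for $n\geq5$. As an example, take $\Omega=k^4+ak^2$, for which
\[
q_t=q_{xxxx}-8qrq_{xx}-2q^2r_{xx}-6rq_x^2-4qq_xr_x+6q^3r^2+a(q_{xx}-2q^2r).
\]
This is the unreduced form of the Lakshmanan--Porsezian--Daniel equation \cite{LPD}. For $a\neq0$ no B\"acklund transformation takes it to a member of the hierarchy.

\section{Formal recursion operators}

If $\Omega$ is odd, the reduction $r=q$ is consistent and gives a scalar superposed mKdV equation, which we denote by $\E^0_\Omega$. In this section and the next we treat $\E_\Omega$ and $\E^0_\Omega$ together. For $\E^0_\Omega$ we have $u=q$ and $\Lambda=\Omega$, all operators are scalar, $\sigma$ is replaced by $1$, and the index $j$ of the conservation laws takes odd values only.

Fix a covering. A pseudo-differential operator is a series $\sum_{\mu\le \mu_0}s_\mu D^\mu$. A matrix of such operators over $K$ is \emph{rational} if its entries lie in the skew field of fractions $K(D)$ of the ring $K[D]$. The Fr\'echet derivative of $F$ is denoted by $F_*$. A \emph{formal recursion operator} is a pseudo-differential operator over $K$ that commutes with $D_t-F_*$.

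\begin{Le}\label{dress}
There are conservation laws $D_t\rho_j=DJ_j$, $j\geq1$, where $\rho_j,J_j$ are differential polynomials without constant terms, with the following properties. Adjoin independent variables $y_j$ to $K$, and set $Dy_j=\rho_j$, $D_ty_j=J_j$, $\partial_j=\partial/\partial y_j$. Then there is an operator $W=I+O(D^{-1})$, with coefficients polynomial in the $u^{(i)}$ and $y_j$, such that
\begin{itemize}
\item[(a)] $(D_t-F_*)W=W(D_t-\Lambda(D))$;
\item[(b)] $\partial_jW=WH_j$, where $H_j=\sigma^{j+1}D^{-j}$;
\item[(c)] $W=I$ when all $u^{(i)}$ and $y_j$ vanish;
\item[(d)] $L=W\sigma DW^{-1}$ is a formal recursion operator, $L=R$ for $\E_\Omega$, and $L^2=D^2-4DqD^{-1}q$ for $\E_\Omega^0$;
\item[(e)] the variational derivatives of the $\rho_j$ have linearly independent linear parts.
\end{itemize}
\end{Le}

\begin{proof}
We begin with $\E_\Omega$. Put $\rho=qm-r\hat m=\sum\rho_jk^{-j}$. By (\ref{ric}),
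\[
T^{-1}(UT-T_x)=\tfrac12(k+\rho)\sigma .
\]
Let $B=T^{-1}(VT-T_t)$. The zero-curvature equation gives $B_{12,x}=(k+\rho)B_{12}$ and $B_{21,x}=-(k+\rho)B_{21}$. Comparing the highest powers of $k$, we find that $B$ is diagonal. Since $\det T=1$ and $V=\Omega G+O(k^{-1})$, we have $B=\frac12(\Omega+\sum_{j\ge1} J_jk^{-j})\sigma$. The diagonal part of the zero-curvature equation is then $D_t\rho_j=DJ_j$. From (\ref{ric}),
\begin{equation}\label{rho}
\rho_j=(-1)^{j-1}qr^{(j-1)}+rq^{(j-1)}+\text{terms of degree at least four}.
\end{equation}
The variational derivative of $\rho_j$ with respect to $r$ has linear part $2q^{(j-1)}$, which proves (e).

For a solution $\psi$ of the Lax pair, the vector $\Phi=(\psi_1^2,\psi_2^2)^T$ satisfies
\begin{equation}\label{sq}
R\Phi=k\Phi,\qquad \Phi_t=F_*\Phi .
\end{equation}
These facts are known \cite{AKNS,Yang}. We check them algebraically, because we apply them to formal solutions. The first follows from $(\psi_1\psi_2)_x=r\psi_1^2+q\psi_2^2$.

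For the second, take $\psi$ at $k=\mu$, put $\Pi=\psi\,(-\psi_2,\psi_1)$, and expand $Z=\Pi/(k-\mu)$ in $k^{-1}$. The infinitesimal gauge transformation generated by $Z$ preserves the zero-curvature equation. It changes $U$ and $V$ by
\[
Z_x+[Z,U]=-\tfrac12[\sigma,\Pi],\qquad Z_t+[Z,V]=\frac{[\Pi,V(k)-V(\mu)]}{k-\mu}.
\]
The first expression is the variation of $U$ caused by the variation $-\Phi$ of $u$. The corresponding variation of $G$ is $[Z,G]$. Indeed, this traceless matrix solves the linearizations of $G_x=[U,G]$ and $\det G=-1/4$, which have only one traceless solution. Hence the variation of $V$ is $(\Omega[Z,G])_+$, and this equals the second expression. So $\Phi$ solves the linearized system.

Let $Y(k)=\sum y_jk^{-j}$ and $\theta=kx+\Omega t+Y$. The columns of $Te^{\sigma\theta/2}$ solve the Lax pair, and give
\[
\Phi^+(k)=\frac{e^{\theta}}{1-m\hat m}\begin{pmatrix}1\\ m^2\end{pmatrix},\qquad
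\Phi^-(k)=\frac{e^{-\theta}}{1-m\hat m}\begin{pmatrix}\hat m^2\\ 1\end{pmatrix}.
\]
Define $W$ by $We^{kx+\Lambda(k)t}=\bigl(\Phi^+(k),\Phi^-(-k)\bigr)$. Properties (b) and (c) are evident, and (\ref{sq}) gives (a) and $RW=W\sigma D$.

For $\E_\Omega^0$ we have $\hat m(k)=m(-k)$, so $\rho$ is odd in $k$. For even $j$ it follows that $\rho_j=J_j=0$, and we set $y_j=0$. For odd $j$, (\ref{rho}) gives the linear part $4q^{(j-1)}$ in (e). At $r=q$ the interchange of the two components commutes with the linearization of $\E_\Omega$ and anticommutes with $R$. On vectors with equal components, $R^2$ acts as $D^2-4DqD^{-1}q$. We define $W$ by $We^{kx+\Omega t}=\Phi_1^++\Phi_2^+$, and (a)--(c) and the formula for $L^2$ follow.

In both cases $\partial_jL=0$ by (b), and $L$ commutes with $D_t-F_*$ by (a).
\end{proof}

A covering may make some of these conservation laws trivial. The next lemma shows that it can do so only for a finite-dimensional space of them.

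Let $M$ be the $K$-space of one-forms that vanish on $D$ and $D_t$. For $h\in K$ put $\delta h=dh-(Dh)dx-(D_th)dt\in M$. The forms $\delta w^a$ and the components of $\delta u^{(i)}$ are a basis of $M$. The operators $D$ and $D_t$ act on $M$ as Lie derivatives and commute with $\delta$. Let $M_0$ be the span of the components of the $\delta u^{(i)}$. In the rest of this section, all that we use about $M$ is that $\delta$ is a derivation commuting with $D$ and that
\begin{equation}\label{hyp}
M_0\text{ is a free $K[D]$-module with basis }\delta u,\qquad \dim_KM/M_0<\infty .
\end{equation}
In particular, $\widehat M=K(D)\otimes_{K[D]}M$ is a vector space over $K(D)$ with basis $\delta u$.

\begin{Le}\label{const}
(i) The components of the $u^{(i)}$ are algebraically independent over $C$.

(ii) There is an integer $N$ such that no element of $K[y]$ annihilated by a power of $D$ depends on a $y_j$ with $j>N$.
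\end{Le}

\begin{proof}
We regard $\delta$ as a map into $\widehat M$. It vanishes on $C$, because $D$ is invertible on $\widehat M$. Apply $\delta$ to a polynomial relation of least degree over $C$ among the $u^{(i)}$. By (\ref{hyp}) all its partial derivatives are again relations, which is impossible. This proves (i).

Let $\mathcal V$ be the $C$-space of linear forms $\ell=\sum\lambda_jy_j$, $\lambda_j\in C$, such that $\sum\lambda_j\rho_j=Dh_\ell$ for some $h_\ell\in K$. Let $\overline M$ be the image of $M$ in $\widehat M$. Since $D\delta h_\ell=\sum\lambda_j\delta\rho_j\in M_0$, the class of $\delta h_\ell$ in $\overline M/M_0$ is annihilated by $D$. This defines a $C$-linear map from $\mathcal V$ to the kernel of $D$ on $\overline M/M_0$.

The map is injective. If $\delta h_\ell\in M_0$, then $\sum\lambda_j\delta\rho_j\in DM_0$, which says that the same combination of the variational derivatives of the $\rho_j$ vanishes. Then all $\lambda_j=0$ by (i) and Lemma \ref{dress}(e). The kernel is the solution space of a finite linear system of ordinary differential equations, so its dimension over $C$ is at most $\dim_K\overline M/M_0$. Hence $\mathcal V$ has a finite basis $\ell_1,\dots,\ell_s$. Choose $N$ so that this basis involves only $y_j$ with $j\le N$, and put $\zeta_i=\ell_i-h_{\ell_i}$. Then $D\zeta_i=0$.

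Now let $h\in K[y]$ have degree $d\geq1$ and $Dh=0$. The coefficients of its top homogeneous part $h_d$ lie in $C$. The $\partial_j$ commute with $D$, so each $y$-derivative of $h$ of order $d-1$ is annihilated by $D$. Its linear part therefore belongs to $\mathcal V$. Thus all derivatives of $h_d$ of order $d-1$ lie in $\mathcal V$, and $h_d$ is a polynomial over $C$ in $\ell_1,\dots,\ell_s$. Subtracting the same polynomial in $\zeta_1,\dots,\zeta_s$ lowers the degree of $h$. By induction, the kernel of $D$ on $K[y]$ is $C[\zeta_1,\dots,\zeta_s]$. The elements annihilated by a power of $D$ then form $C[\zeta_1,\dots,\zeta_s,x]$, and (ii) follows.
\end{proof}

\begin{pro}\label{comm}
Let $c_{n-1}=0$. Every formal recursion operator has the form $S=Wf(D)W^{-1}$, where $f(k)$ is a diagonal matrix of Laurent series in $k^{-1}$ over $C_0$. If $S$ is rational, the entries of $f$ are rational functions of $k$.
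\end{pro}

\begin{proof}
Write $S_0=W^{-1}SW=\sum s_\mu D^\mu$. By Lemma \ref{dress},
\begin{equation}\label{S0}
S_{0,t}=[\Lambda(D),S_0],\qquad \partial_jS_0=[S_0,H_j].
\end{equation}
If $n$ is odd, then $\Lambda(D)=c_nD^nI+O(D^{n-2})$. If $n$ is even, the leading coefficient of $\Lambda$ is $c_n\sigma$. In that case the terms of highest order in the off-diagonal entries of the first equation show that $S_0$ is diagonal.

In both cases, the coefficient of $D^{\mu+n-1}$ in the first equation expresses $Ds_\mu$ linearly, with constant coefficients, through the entries of the $s_\nu$ with $\nu>\mu$ and their total derivatives. By descending induction, every $s_\mu$ is annihilated by a power of $D$. Lemma \ref{const}(ii) now gives $[S_0,H_j]=0$ for $j>N$.

Taking $j$ odd, we see that $S_0$ commutes with $D^j$. So $Ds_\mu=0$ for all $\mu$, since otherwise the highest $\mu$ with $Ds_\mu\neq0$ would contribute the leading term $j(Ds_\mu)D^{\mu+j-1}$ to $[D^j,S_0]$. In the matrix case we next take $j$ even, and find that $S_0$ is diagonal. Now (\ref{S0}) shows that $D_t$ and all $\partial_j$ annihilate the $s_\mu$. Hence $S_0=f(D)$ with coefficients in $C_0$.

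It follows that the coefficients of $S$ are polynomials over $C_0$ in the $u^{(i)}$. Setting all $u^{(i)}$ and $y_j$ equal to zero is a homomorphism that commutes with $D$, and by Lemma \ref{dress}(c) it takes $S$ to $f(D)$.

Suppose that a diagonal entry $S_{aa}$ is rational. Then $BS_{aa}$ is a differential operator for some nonzero $B\in K[D]$, say of order $d$. Let $h_{il}$ be the coefficient of $D^{-l}$ in $D^iS_{aa}$, for $0\le i\le d$ and $l\geq1$. The $d+1$ rows of the matrix $(h_{il})$ are linearly dependent over $K$, so its minors of size $d+1$ vanish. By Lemma \ref{const}(i) they vanish identically as polynomials, and in particular at $u^{(i)}=0$. There $h_{il}$ is the coefficient of $k^{-l}$ in $k^if_{aa}(k)$. So $(bf_{aa})_-=0$ for a nonzero polynomial $b\in C_0[k]$, and $f_{aa}$ is rational. This last step is Kronecker's criterion.
\end{proof}

\section{B\"acklund transformations and the spectral parameter}

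Consider a B\"acklund transformation from $\E_\Omega$ to $\E_{\wt\Omega}$, or from $\E^0_\Omega$ to $\E^0_{\wt\Omega}$. Let $n,\tilde n\ge2$ be the orders. We assume that $c_{n-1}=\tilde c_{\tilde n-1}=0$, which is automatic for odd polynomials.

\begin{pro}\label{key}
We have $\tilde n=n$ and $D\tilde t=0$, and $\alpha=1/D\tilde x$, $v=D_t\tilde x$, $\tau=D_t\tilde t$ belong to $C_0$. There are a sign $\epsilon$ and Laurent series $f=\alpha k+O(1)$ and $\tilde f$ in $k^{-1}$ over $C_0$ such that
\begin{equation}\label{keyeq}
\epsilon\,\Omega(\epsilon k)=\tau\,\wt\Omega(f(k))+vf(k)+O(1),\qquad \tilde f(f(k))=\epsilon k .
\end{equation}
For the systems $\E$, the series $f$ and $\tilde f$ are rational. For the equations $\E^0$, we have $\epsilon=1$, and $f^2$ and $\tilde f^2$ are rational.
\end{pro}

\begin{proof}
The space $M$ depends only on the plane spanned by $D$ and $D_t$, so it is the same in the new variables. On $M$, the Lie derivative along $aD+bD_t$, where $a,b\in K$, is the same combination of the operators $D$ and $D_t$. Define $\tilde\delta$ by means of $\tilde x,\tilde t$, and put $e=\delta u$, $\tilde e=\tilde\delta\tilde u$. Then
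\begin{equation}\label{lin}
D_te=F_*e,\qquad \wt D_t\tilde e=\wt F_*\tilde e .
\end{equation}
By Definition \ref{BT}(iii), the components of the $\wt D^i\tilde e$ are linearly independent over $K$.

\smallskip\noindent\emph{Step 1: the time variable.}
The order of a form in $M$ is the largest $i$ such that a component of $\delta u^{(i)}$ occurs in it. Consider forms whose order exceeds the orders of all $D\delta w^a$ and $D_t\delta w^a$. The leading coefficient of $F_*$ is invertible. Hence $aD+bD_t$ raises the order of such a form by exactly $n$ if $b\neq0$, and by exactly $1$ if $b=0\neq a$. Let $d$ and $d'$ be these increments for $\wt D$ and $\wt D_t$.

Let $E_s$ be the span of the components of $\wt D^i\tilde e$, $i\leq s$. Its dimension tends to infinity with $s$, and so does the largest order of its elements. By (\ref{lin}) and the invertibility of the leading coefficient of $\wt F_*$, for large $s$ we have
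\[
E_{s+1}=E_s+\wt DE_s,\qquad E_{s+\tilde n}=E_s+\wt D_tE_s .
\]
Comparing the largest orders gives $\tilde nd=d'\leq n$. As $\tilde n\geq2$, we must have $d=1$. So $\wt D$ is a multiple of $D$, which means $D\tilde t=0$. Then $d'=n$, and $\tilde n=n$. We now have
\[
\wt D=\alpha D,\qquad D_t=v\wt D+\tau\wt D_t,\qquad D\tau=0 .
\]
In particular the fields $C$ and $C_0$, the ring $K[D]$, and the notion of a rational operator are the same in both sets of variables.

\smallskip\noindent\emph{Step 2: a rational intertwiner.}
The components of $\tilde e$ are independent over $K[D]$, so they form a second basis of $\widehat M$. Thus $\tilde e=Pe$, where $P$ and $P^{-1}$ are rational. The quotient of $M$ by the submodule generated by $\tilde e$ is a finitely generated torsion $K[D]$-module, and hence has finite dimension over $K$. So (\ref{hyp}), and with it Proposition \ref{comm}, holds in the new variables too.

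The operator $D_t$ extends to $\widehat M$ by the Leibniz rule. Applying it to $\tilde e=Pe$ and using (\ref{lin}), we get $P_t+PF_*=(v\wt D+\tau\wt F_*)P$, that is,
\begin{equation}\label{P}
\tau(\wt D_t-\wt F_*)P=P(D_t-F_*).
\end{equation}
Since $\tau$ commutes with pseudo-differential operators, $P^{-1}\wt LP$ is a formal recursion operator of the first system, and $PLP^{-1}$ is one of the second. By Proposition \ref{comm},
\begin{equation}\label{ff}
P^{-1}\wt LP=W\mathbf f(D)W^{-1},\qquad PLP^{-1}=\wt W\tilde{\mathbf f}(\wt D)\wt W^{-1},
\end{equation}
with diagonal $\mathbf f,\tilde{\mathbf f}$ over $C_0$. For $\E$ the operators (\ref{ff}) are rational by Lemma \ref{dress}(d), and so $\mathbf f,\tilde{\mathbf f}$ are rational. For $\E^0$ the same holds for their squares.

\smallskip\noindent\emph{Step 3: the dispersion relations.}
Adjoin both families of potentials to $K$, and let $Q=\wt W^{-1}PW$. Equations (\ref{P}) and (\ref{ff}) and Lemma \ref{dress}(a) give
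\[
\sigma\wt DQ=Q\,\mathbf f(D),\qquad \tilde{\mathbf f}(\wt D)Q=Q\,\sigma D,\qquad
Q_t=\bigl(v\wt D+\tau\wt\Lambda(\wt D)\bigr)Q-Q\Lambda(D).
\]
The operator $Q$ is invertible, so its first row has a nonzero entry $Q_0=Q_{1a}$. Put $f=\mathbf f_{aa}$, $\tilde f=\tilde{\mathbf f}_{11}$ and $\epsilon=\sigma_{aa}$. Scalar operators over $K[y,\tilde y]$ have no zero divisors.

The first equation gives $\alpha DQ_0=Q_0f(D)$. Its leading term shows that $f=\alpha k+O(1)$. Therefore $\alpha\in C_0$, and $Dv=D_t(1/\alpha)=0$. The same equation gives $h(\wt D)Q_0=Q_0h(f(D))$ for every Laurent series $h$ over $C$. With $h=\tilde f$, the second equation becomes $\tilde f(f(k))=\epsilon k$. The third becomes
\[
Q_{0,t}=Q_0\bigl(vf(D)+\tau\wt\Omega(f(D))-\epsilon\,\Omega(\epsilon D)\bigr).
\]
The order of $Q_{0,t}$ does not exceed that of $Q_0$, so the operator in parentheses has order at most zero. This proves (\ref{keyeq}). Finally, the coefficient of $k^n$ in (\ref{keyeq}) shows that $\tau\in C_0$, and then the coefficient of $k$ shows that $v\in C_0$.
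\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Lemma \ref{point}. For necessity, apply that lemma to each system with $\alpha=\tau=1$, $v=\gamma=0$ and a suitable $\beta$, so as to remove the subleading coefficient of its polynomial. This does not change $x,t,\tilde x,\tilde t$, and in (\ref{rel}) it affects only $\beta$ and $\gamma$. So we may use Proposition \ref{key}.

The degree of rational functions is multiplicative under composition, and $\tilde f(f(k))=\epsilon k$. Hence $f$ has degree one. Its pole is at infinity, so $f=\alpha k+\beta$. Now the first equation of (\ref{keyeq}) is an identity between polynomials, and its $O(1)$ term is a constant. For $\epsilon=1$ it is (\ref{rel}). For $\epsilon=-1$ we replace $k$ by $-k$ and obtain (\ref{rel}) with the signs of $\alpha,v,\tau$ reversed. This proves (\ref{jac}). Evaluating the elements of $C_0$ at a generic point gives complex constants satisfying (\ref{rel}).
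\end{proof}

\section{Local and nonlocal reductions}

We begin with $r=\kappa q$. We work over the complex numbers, where a rescaling makes $\kappa=1$. Below, $\sqrt{k^2+\beta}$ is the series $k+\beta/(2k)+\cdots$.

\begin{thm}\label{mkdv}
Let $\Omega,\wt\Omega$ be odd polynomials of degree at least three. There is a B\"acklund transformation from $\E^0_\Omega$ to $\E^0_{\wt\Omega}$ if and only if
\begin{equation}\label{relm}
\Omega(k)=\tau\,\wt\Omega\bigl(\alpha\sqrt{k^2+\beta}\,\bigr)+O(k)
\end{equation}
for some complex $\alpha,\beta,\tau$ with $\alpha\tau\ne0$.
\end{thm}

\begin{proof}
\emph{Necessity.} By Proposition \ref{key}, $A_1=f^2$ and $A_2=\tilde f^2$ are rational and $A_2(f(k))=k^2$. Both have a double pole at infinity, so both have degree at least two.

If $f$ is rational, it therefore has degree one, and $f=\alpha k+\beta'$. Since $\Omega,\wt\Omega$ are odd and $n-1\geq2$, the coefficient of $k^{n-1}$ in (\ref{keyeq}) gives $\beta'=0$.

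If $f$ is not rational, the automorphism $f\mapsto-f$ of the quadratic extension $C_0(k,f)$ of $C_0(k)$ gives $A_2(-f)=A_2(f)$. Hence $A_2(k)=A_3(k^2)$ with $A_3$ rational, and $A_3(A_1(k))=k^2$. So $A_3$ has degree one, and $A_1=\alpha^2(k^2+\beta)$.

In both cases $f=\alpha\sqrt{k^2+\beta}$, and (\ref{keyeq}) at a generic point gives (\ref{relm}).

\smallskip\noindent\emph{Sufficiency.} We use the Miura map \cite{Miura} together with the Galilean shift of the KdV variable. Put $r=q$ and
\[
z=q_x+q^2,\qquad h=g_1+g_2,\qquad \eta=\frac{2g_0+g_2-g_1}{k}=\frac{(1+m)(1+\hat m)}{k(1-m\hat m)} .
\]
The series $\eta=k^{-1}+\cdots$ is odd in $k$. From (\ref{g}) we get $h_x=k(g_1-g_2)$ and $h=2q\eta-\eta_x$. Then $\det G=-1/4$ becomes
\begin{equation}\label{eta}
(k^2+4z)\eta^2-2\eta\eta_{xx}+\eta_x^2=1,
\end{equation}
which determines $\eta$ uniquely. Let $A=(\Omega\eta)_+$, a polynomial in $k^2$. By (\ref{resform}), $q_t=\frac12D\res(\Omega h/k)$, so $\E^0_\Omega$ is
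\begin{equation}\label{mk}
q_t=D\bigl(qA-\tfrac12A_x\bigr)\big|_{k=0}.
\end{equation}
Differentiating (\ref{eta}) gives $(k^2+4z)\eta_x+2z_x\eta-\eta_{xxx}=0$. Multiplying by $\Omega$ and separating the polynomial part, we see that
\[
\Theta=\tfrac12(k^2+4z)A_x+z_xA-\tfrac12A_{xxx}
\]
does not depend on $k$. Whenever $w_x+w^2=z+k^2/4$, direct expansion gives
\[
(D+2w)D\bigl(wA-\tfrac12A_x\bigr)=\Theta .
\]
The case $w=q$, $k=0$ shows that $z_t=\Theta$. The case $k^2=-\beta$ then shows that
\begin{equation}\label{miura}
w_x=z-\frac\beta4-w^2,\qquad w_t=D\bigl(wA-\tfrac12A_x\bigr)\big|_{k^2=-\beta}
\end{equation}
is a covering of $\E^0_\Omega$.

Let $\tilde k=\sqrt{k^2+\beta}$, and let $\Omega_1$ be the odd polynomial with $\Omega_1(\tilde k)=\Omega(k)+O(k^{-1})$. Since $\tilde k^2+4(w_x+w^2)=k^2+4z$, uniqueness in (\ref{eta}) shows that the series $\eta$ formed from $w$ and $\tilde k$ equals the one formed from $q$ and $k$. The same is therefore true of the polynomials $A$ formed with $\Omega_1$ and $\Omega$. Comparing (\ref{miura}) with (\ref{mk}), we find that $w$ satisfies $\E^0_{\Omega_1}$.

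Condition (iii) of Definition \ref{BT} holds, because $D^iw-q^{(i)}$ depends only on $w,q,\dots,q^{(i-1)}$ for $i\geq1$. Finally, (\ref{relm}) says that $\Omega_1(k)-\tau\wt\Omega(\alpha k)$ is a multiple of $k$. So (\ref{pt}) with $\varphi=0$ maps $\E^0_{\Omega_1}$ to $\E^0_{\wt\Omega}$.
\end{proof}

For $n\ge5$, a unique value of $\beta$ removes the term $k^{n-2}$. The normal forms are thus
\[
k^n+b_4k^{n-4}+b_6k^{n-6}+\dots+b_{n-3}k^3,
\]
up to $b_j\mapsto\lambda^jb_j$. All superposed mKdV equations of order five are equivalent. At order seven there are two classes, represented by $k^7$ and $k^7+k^3$. From order nine on there are infinitely many.

\medskip
All the remaining reductions can be written as
\begin{equation}\label{reduction}
r(x,t)=\kappa\,q^\dagger(\varepsilon_1x,\varepsilon_2t),
\end{equation}
where $\dagger$ is complex conjugation or the identity, and $r=\kappa q$ is excluded. Let $\Omega^\dagger$ be the result of applying $\dagger$ to the coefficients of $\Omega$. The interchange of $q$ and $r$ replaces $\Omega(k)$ by $-\Omega(-k)$. Combining this with Lemma \ref{point}, we see that (\ref{reduction}) is consistent when
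\[
\Omega^*=\Omega,\qquad\text{where}\quad \Omega^*(k)=-\varepsilon_2\,\Omega^\dagger(-\varepsilon_1k).
\]

For these reductions the derivatives of $q$ and of its conjugated or reflected copy are independent variables. So an analytic formula containing both is a formula in $q$ and $r$. Accordingly, a \emph{real B\"acklund transformation} between two reduced equations means a B\"acklund transformation between the unreduced systems that takes reduced solutions to reduced solutions, for suitable values of $w$, with $\tilde x$ and $\tilde t$ real on them. We require that at least one such solution pass through the domain where the transformation is regular. The reality condition matters, since complex changes of $x$ and $t$ can even turn nonlocal equations into local ones \cite{YY}.

\begin{thm}\label{red}
Let $\Omega,\wt\Omega$ have degrees at least three and be consistent with the same reduction (\ref{reduction}). The reduced equations are connected by a real B\"acklund transformation if and only if (\ref{rel}) holds with real $\alpha,\tau,v$. In that case (\ref{pt}) preserves the reduction, and $v=0$ if $\varepsilon_1\neq\varepsilon_2$.
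\end{thm}

\begin{proof}
For $n\geq3$, the coefficients of $k^{n-1}$, $k$ and $1$ in (\ref{rel}) successively determine $\beta$, $v$ and $\gamma$ as polynomials in $\alpha^{\pm1},\tau^{\pm1}$. So the identity over $C_0$ given by Theorem \ref{main} can be evaluated at any point where the transformation is regular. On a reduced solution, $\alpha,\tau,v$ are real by (\ref{jac}). This proves necessity.

Conversely, let (\ref{rel}) hold with real $\alpha,\tau,v$, and apply $*$ to it. We obtain (\ref{rel}) with the same $\alpha,\tau$ and with $(\beta,v,\gamma)$ replaced by $(-\varepsilon_1\beta^\dagger,\varepsilon_1\varepsilon_2v,-\varepsilon_2\gamma^\dagger)$. By the uniqueness just noted, the two triples coincide. Therefore
\[
\varphi^\dagger(\varepsilon_1x,\varepsilon_2t)=-\varphi(x,t),\qquad \tilde x(\varepsilon_1x,\varepsilon_2t)=\varepsilon_1\tilde x(x,t),
\]
and so (\ref{pt}) preserves (\ref{reduction}).
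\end{proof}

For $r=\kappa\bar q$ we have $\Omega(i\xi)=i\omega(\xi)$ with $\omega$ a real polynomial, and the classes are those of $\omega''$ under real affine changes and real factors. At order four there are exactly three, with $\omega=\xi^4$ and $\omega=\xi^4\pm\xi^2$.

Next consider the nonlocal Hirota equations discussed in \cite{GP,CCF,ZZ},
\[
q_t=aq_{xx}-2a\kappa q^2\bar q_\varepsilon-bq_{xxx}+6b\kappa qq_x\bar q_\varepsilon,\qquad \bar q_\varepsilon=\bar q(\varepsilon_1x,\varepsilon_2t),\quad ab\neq0 .
\]
Here $\Omega=ak^2-bk^3$. Since the order is an invariant, the only member of the reduced hierarchy to compare with is the nonlocal mKdV equation $\wt\Omega=-\tilde bk^3$. In this case (\ref{rel}) gives
\[
\tau\alpha^3\tilde b=b,\qquad \frac\beta\alpha=-\frac{a}{3b},\qquad v\alpha=\frac{a^2}{3b}.
\]

\noindent\textbf{S-symmetric case}, $(\varepsilon_1,\varepsilon_2)=(-1,1)$: $a$ and $b$ are imaginary, so $a^2/b$ is not real. No real B\"acklund transformation takes the equation to a member of its hierarchy.

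\noindent\textbf{T-symmetric case}, $(\varepsilon_1,\varepsilon_2)=(1,-1)$: $a$ is real and $b$ is imaginary. The conclusion is the same.

\noindent\textbf{ST-symmetric case}, $(\varepsilon_1,\varepsilon_2)=(-1,-1)$: $a$ and $b$ are real. The transformation (\ref{pt}) with $\alpha=\tau=1$ takes the equation to the nonlocal mKdV equation.

\section{Soliton solutions}

For every $\Omega$, the one-soliton solution of $\E_\Omega$ is \cite{AKNS,GP}
\[
q=\frac{e^{\theta_1}}{1-(k_1+k_2)^{-2}e^{\theta_1+\theta_2}},\qquad r=\frac{e^{\theta_2}}{1-(k_1+k_2)^{-2}e^{\theta_1+\theta_2}},
\]
with $\theta_i=k_ix+\omega_it+\delta_i$, $\omega_1=\Omega(k_1)$ and $\omega_2=-\Omega(-k_2)$. In the multi-soliton solutions, too, only the frequencies depend on $\Omega$. Changing the frequencies therefore matches the solitons of any two superposed systems.

Theorem \ref{main} shows that this matching does not make the systems equivalent. Relation (\ref{rel}) says that an invertible affine map of the $(k,\omega)$-plane, preserving the family of lines $k=\mathrm{const}$, takes the dispersion curve $\omega=\Omega(k)$ to $\omega=\wt\Omega(k)$. When there is no such map, there is no B\"acklund transformation between the two systems, although their solitons are given by the same formulas.

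\section{Conclusion}

We have classified the constant-coefficient superpositions of the AKNS flows under analytic B\"acklund transformations with finitely many pseudopotentials. The dispersion relation, taken up to affine changes, is a complete invariant.

The view of \cite{GP} that a superposition is not a new equation holds in the sense of transformations up to order three, and up to order five for the complex scalar reduction $r=\kappa q$. At higher orders a generic superposition, although integrable by construction, cannot be transformed into any member of the hierarchy. For the S-symmetric and T-symmetric nonlocal equations and real transformations, this happens already at order three.

\end{document}
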